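\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Resolvent estimates without curvature]{Uniform $L^p$ resolvent estimates for elliptic operators without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the uniform $L^{\frac{2n}{n+m}}\to L^{\frac{2n}{n-m}}$ resolvent estimate holds for all elliptic self-adjoint differential operators of order $m$ on a closed manifold of dimension $n>m$ if and only if $(m-2)n\le m^2$. We also prove the estimate in every dimension when the cospheres are convex. Krupchyk and Uhlmann had obtained it for strictly convex cospheres.
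\end{abstract}

\maketitle

\section{Introduction and statement of results}

The aim of this paper is to decide when the curvature hypothesis can be removed from the resolvent estimate of Krupchyk and Uhlmann \cite{KU} for higher order elliptic operators.

Uniform $L^p$ resolvent estimates for the Laplacian on $\R^n$ are due to Kenig, Ruiz and Sogge \cite{KRS}. Dos Santos Ferreira, Kenig and Salo \cite{DKS} proved an analogue on compact Riemannian manifolds, outside a parabolic neighborhood of the spectrum. Bourgain, Shao, Sogge and Yao \cite{BSSY} showed that this region is sharp in general, and further exponents were treated in \cite{ShY,FS,BDK}.

We work in the setting of \cite{KU}. Let $M$ be a compact connected smooth manifold without boundary, of dimension $n$, with a smooth positive density. Let $P\ge0$ be a self-adjoint differential operator on $M$ of even order $m$, $2\le m<n$, with smooth coefficients and principal symbol $p(x,\xi)>0$ for $\xi\ne0$. Put
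\[
\Xi=\{z\in\C:0<\arg z<2\pi/m\},\qquad \Xi_\delta=\{z\in\Xi:\operatorname{dist}(z,\p\Xi)\ge\delta\}.
\]
The estimate in question is
\begin{equation}\label{main}
\|u\|_{L^{\frac{2n}{n-m}}(M)}\le C_\delta\|(P-z^m)u\|_{L^{\frac{2n}{n+m}}(M)},\qquad u\in C^\infty(M),\ z\in\Xi_\delta.
\end{equation}

It is proved in \cite[Theorem 1.1]{KU} when the cospheres $\Sigma_x=\{\xi:p(x,\xi)=1\}$ are strictly convex, that is, have nowhere vanishing Gaussian curvature. The same hypothesis is made in the later treatments of higher order and pseudodifferential operators by Cuenin \cite{Cu} and Stefanescu \cite{Ste}, and in the Euclidean resolvent estimates of Sikora, Yan and Yao \cite{SYY2}. For constant coefficient operators on $\R^n$, spectral multipliers with convex level sets of finite type are considered in \cite{SYY1}. Our main result allows the curvature to vanish, and in a range of dimensions it makes no geometric assumption at all.

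\begin{thm}\label{thm1}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(i)] $(m-2)n\le m^2$;
\item[(ii)] the set $\{\xi:p(x,\xi)\le1\}$ is convex for every $x\in M$.
\end{itemize}
Then \eqref{main} holds for every $\delta>0$.
\end{thm}

Condition (i) says that $2n/(n-m)\ge m$. It covers every $n$ for $m=2$, $n\le8$ for $m=4$, $n\le9$ for $m=6$, and $n\le m+2$ for $m\ge8$. Condition (ii) covers, for instance, the symbols $\sum_j a_j(x)\xi_j^m$, $a_j>0$, on a torus of any dimension $n>m$.

We reduce Theorem \ref{thm1} to a dispersive estimate by the semiclassical method of \cite{KT,KTZ,BDK}. Curvature is replaced by the fact that a line has contact of order at most $m$ with $\Sigma_x$. Sugimoto \cite{Su1,Su2} used this order of contact to obtain decay of order $1/m$ in general and $(n-1)/m$ in the convex case; see also \cite{BNW,Ru}. The first rate suffices only for $n=m+1$. For (ii) we combine the second with the observation that convexity is propagated by the eikonal equation.

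For (i) we prove that the general rate is at least $2/m$, uniformly under smooth perturbations. Related two-dimensional estimates in terms of Newton polygons are due to Karpushkin \cite{Ka} and Ikromov and M\"uller \cite{IM}. This leaves the pairs $(m,n)=(4,7),(4,8),(6,9)$, for which the uniform decay rate is insufficient. There we show that slow decay is caused by curved subsets of the cosphere, and exploit this through Weyl differencing and a large values argument in the style of Hal\'asz and Montgomery.

Our second result shows that the range of dimensions in (i) is optimal.

\begin{thm}\label{thm2}
Let $m\ge4$ be even and $(m-2)n>m^2$. On every $M$ of dimension $n$ there is an operator $P$ as above such that, for each $\delta>0$ and all large $\lambda$,
\[
\|(P-(\lambda+i\delta)^m)^{-1}\|_{L^{\frac{2n}{n+m}}(M)\to L^{\frac{2n}{n-m}}(M)}\ge c_\delta\,\lambda^{1-\frac2m-\frac mn},\qquad c_\delta>0.
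\]
The exponent is positive, so \eqref{main} fails for every $\delta$.
\end{thm}

Thus \eqref{main} holds for all operators of order $m$ on $M$ exactly when $(m-2)n\le m^2$. We do not claim that the rate of growth in Theorem \ref{thm2} is the largest possible.

Theorem \ref{thm1} is proved in Section \ref{sec2}, and Theorem \ref{thm2} in Section \ref{sec3}.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We put $q=2n/(n-m)$ and $d=n-1$, and write $\|\cdot\|_{r\to s}$ for the norm from $L^r$ to $L^s$. The number $\eps>0$ is arbitrarily small and may change from line to line. A function depending on parameters is \emph{regular} if it and each of its derivatives are bounded uniformly in the parameters. It is \emph{regular at scale $r$} if its derivatives of order $j\ge0$ are $O(r^{-j})$.

\subsection{Reduction to a dispersive estimate}
A real smooth function $\Phi$ on a ball $\Omega$ is \emph{of type $m$} if, with fixed positive constants,
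\[
\sum_{j=2}^m|\p_\omega^j\Phi(\xi)|\ge c_0,\qquad|\nabla^{m+1}\Phi(\xi)|\le C_0,\qquad\xi\in\Omega,\ |\omega|=1,
\]
where $\p_\omega=\omega\cdot\nabla$. No upper bound is imposed on the lower derivatives. For $\lambda\ge1$ consider
\begin{equation}\label{T}
Tf(x)=\int e^{i\lambda\varphi(X,\xi)}b(X,\xi)\hat f(\xi)\,d\xi,\qquad X=\frac x\lambda,\quad\varphi=X\cdot\xi+\Phi(X,\xi).
\end{equation}
Here $\Phi$ and $b$ are regular on $\R^d\times\Omega$, and $b$ vanishes for $\xi$ outside a fixed smaller ball.

\begin{prop}\label{disp}
Let $\Phi_0(\xi)$ be regular and of type $m$, and let $\Phi-\Phi_0$ be sufficiently small in $C^N$, with $N$ large. Assume that $(m-2)n\le m^2$, or that $\Phi$ is convex or concave in $\xi$. Then $\|T\|_{q'\to q}\lesssim\lambda^{-2/q}$.
\end{prop}

Let us deduce Theorem \ref{thm1}. As $(P+1)^{-1/2}$ maps $L^2$ to $H^{m/2}\subset L^q$,
\begin{equation}\label{sob}
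\|F(P)\|_{q'\to q}\lesssim\sup_{t\ge0}(1+t)|F(t)|,\qquad\|F(P)\|_{q'\to2}\lesssim\sup_{t\ge0}(1+t)^{1/2}|F(t)|.
\end{equation}
Since $|z^m-t|\ge\delta^m$ for $z\in\Xi_\delta$ and $t\ge0$, this settles bounded $z$. For smooth $f,g$, the function $((P-z^m)^{-1}f,g)$ is bounded and holomorphic in the sector $\Xi_\delta$. By the Phragm\'en--Lindel\"of principle we may therefore take $z\in\p\Xi_\delta$. It remains to prove, for small $h$,
\begin{equation}\label{G}
\|G\|_{q'\to q}\lesssim h^{-m},\qquad G=(h^mP-w)^{-1},\quad w=(1\pm i\delta h)^m.
\end{equation}
Note that $\|G\|_{2\to2}\lesssim h^{-1}$.

Near a point of $\{p=1\}$ choose coordinates $(t,x)\in\R\times\R^d$, centered at the base point and with duals $(\tau,\xi)$, in which $p-1=e\cdot(\tau-a(t,x,\xi))$ with $e\ne0$. The function $a(0,0,\cdot)$ is of type $m$ on a small ball. Indeed, if its derivatives of orders $2,\dots,m$ in some direction vanished at a point, then $p-1$ would have a zero of order $m+1$ on a line. By ellipticity, its restriction to a line is a polynomial of degree exactly $m$.

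We cut $a$ off outside a larger ball in $\xi$, and compose it with a regular map in $x$ that takes values in a small ball and is the identity near $0$. Let $U(t,s)$ be the unitary propagator of $L=hD_t-a^w(t,x,hD_x)$ for $|t|,|s|<t_0$. Let $\Gamma=\chi_1(t,x)\chi_2(hD_x)$ be a cutoff with small support, equal to the identity near our point. For small $t_0$, the WKB construction \cite[Chapter 10]{Zw} represents $U(t,s)\Gamma$, modulo a negligible operator, as an oscillatory integral whose phase solves
\[
\p_tS=a(t,x,\p_xS),\qquad S|_{t=s}=x\cdot\xi.
\]
If $\lambda=|t-s|/h\ge1$, dilation by $h$ turns it into an operator \eqref{T}, with
\[
\Phi(X,\xi)=\frac1{|t-s|}\int_s^ta(t',x,\p_xS)\,dt',\qquad x=|t-s|X.
\]
Shrinking first the ball in $x$ and then $t_0$ makes $\Phi$ as close to $\pm a(0,0,\xi)$ in $C^N$ as we wish. Under (ii), $a$ is convex or concave in $\xi$ on the relevant set. The identity
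\[
(\p_t-\p_\xi a\cdot\p_x)\,\p_\xi^2S=(\p_x\p_\xi S)^T(\p_\xi^2a)(\p_x\p_\xi S),
\]
integrated along characteristics, shows that $\Phi$ is then convex or concave as well. Proposition \ref{disp}, and Bernstein's inequality for $|t-s|\le h$, give
\[
\|\Gamma^*U(t,s)\Gamma\|_{q'\to q}\lesssim h^{-d(1-2/q)}(h/|t-s|)^{2/q}=h^{1-m}|t-s|^{-2/q}.
\]
Put $E_0F(t)=\frac ih\int_{-t_0}^tU(t,s)F(s)\,ds$, so that $LE_0=I$. The Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument yield, in the variables $(t,x)$,
\begin{equation}\label{E0}
\|\Gamma^*E_0\Gamma\|_{q'\to q}\lesssim h^{-m},\qquad\|E_0\Gamma\|_{q'\to2}\lesssim h^{-(m+1)/2}.
\end{equation}

Let $A,B,C$ be semiclassical pseudodifferential operators, compactly microlocalized where $\Gamma=I$ and the factorization of $p-1$ is valid. Take $B=I$ and the principal symbol of $C$ equal to $1/e$ near the microsupport of $A$. For $E=BE_0CA$ the calculus gives
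\[
(h^mP-w)E=A+R,\qquad R=hA_1+hB_1E_0CA,
\]
with $A_1,B_1$ compactly microlocalized. Such operators are bounded on every $L^r$, and $\|A_1\|_{q'\to2}\lesssim h^{-m/2}$. Hence $E$ obeys both bounds in \eqref{E0}, and $\|R\|_{q'\to2}\lesssim h^{-(m-1)/2}$. From $GA=E-GR$ we get $\|GA\|_{q'\to2}\lesssim h^{-(m+1)/2}$.

If $\chi=1$ near $1$ and has small support, then $\chi(h^mP)$ is a finite sum of such operators $A$ modulo $O(h^\infty)$, while $G(1-\chi(h^mP))$ is controlled by \eqref{sob}. Thus $\|G\|_{q'\to2}\lesssim h^{-(m+1)/2}$, and by duality $\|G\|_{2\to q}$ has the same bound. Using $GA=E-GR$ once more, we obtain \eqref{G}.

The rest of this section proves Proposition \ref{disp}.

\subsection{Oscillatory integrals with phases of type $m$}
We use three standard tools. The first is van der Corput's lemma \cite[Chapter VIII]{St}: if $|f^{(j)}|\ge\gamma$ on a bounded interval, then
\[
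\Big|\int e^{i\lambda f}b\Big|\lesssim(\lambda\gamma)^{-1/j}(\|b\|_\infty+\|b'\|_1).
\]
For $j=1$ we assume that $f$ is within $\gamma/2$ in $C^2$ of a polynomial of bounded degree, which ensures $\int|f''|/|f'|^2\lesssim1/\gamma$.

The second concerns semialgebraic sets, always understood to be of bounded complexity. Such a set has boundedly many components and meets each line in boundedly many intervals. If it lies in a ball of radius $R$, two points of one component can be joined within it by a path of length $O(R)$ \cite[Chapter 4]{YC}.

The third is Taylor approximation. Suppose that the derivatives of $f$ of all sufficiently high orders are bounded, and let $0<\gamma\le1$. The domain can be cut into $O(\gamma^{-\eps})$ cubes, on each of which $f$ is within $\gamma$ of a polynomial of degree $O_\eps(1)$, in any fixed $C^k$ norm. Together with the one-dimensional sublevel set estimate, this gives, for a ball $B_R\subset\R^l$ with $R\lesssim1$ and any $\alpha,\gamma>0$,
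\begin{equation}\label{sub}
|\{\xi\in B_R:|f|\le\alpha,\ |\p_\omega^jf|\ge\gamma\}|\lesssim(1+\gamma^{-\eps})R^{l-1}(\alpha/\gamma)^{1/j}.
\end{equation}

The type condition will mostly enter through the following two-point inequality. Let $\Phi$ be of type $m$ and $\phi(s)=\Phi(\xi+s\omega)$. For small $r>0$,
\begin{equation}\label{herm}
\sum_{j=1}^{m/2}r^j\big(|\phi^{(j)}(0)|+|\phi^{(j)}(r)|\big)\gtrsim r^m.
\end{equation}
Indeed, a polynomial of degree $m-1$ with zeros of order $m/2$ at two points vanishes. So for $r=1$ the left side is a norm on polynomials of degree $\le m$ modulo constants. Apply this to the Taylor polynomial of $\phi(r\,\cdot)$, whose norm is $\gtrsim r^m$. The remainder contributes $O(r^{m+1})$.

\begin{lem}\label{osc}
Let $\Phi$ be of type $m$ on $\Omega\subset\R^l$, let $b$ be regular and supported in a fixed smaller ball, and put $I=\int e^{i\lambda\Phi}b\,d\xi$. Then $|I|\lesssim\lambda^{-\min(l,2)/m}$ for $m\ge4$. If $\Phi$ is convex and its derivatives of order $>m$ are bounded, then $|I|\lesssim\lambda^{-l/m}$ for $m\ge2$.
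\end{lem}

\begin{proof}
We may assume that $b$ is supported in the interior of a small closed ball $D$. The case $l=1$ follows from van der Corput's lemma, after replacing $\Phi$ by its Taylor polynomial to choose the intervals. By Fubini's theorem it remains to prove the first claim for $l=2$.

Let $\xi_0$ minimize $\sum_{j=1}^{m/2}|\nabla^j\Phi|^{1/(m-j)}$ on $D$, and call the minimum $\rho$. Put $\phi(r)=\Phi(\xi_0+r\omega)$. If $r\ge C\rho$ with $C$ large, the terms at $0$ in \eqref{herm} can be absorbed, so that $\sum_{j=1}^{m/2}r^j|\phi^{(j)}(r)|\gtrsim r^m$. Use polar coordinates in this region and decompose dyadically, $r\sim s$. The function $s^{-m}\phi(s\,\cdot)$ is within $O(s)$ in $C^m$ of a polynomial of degree $\le m$. Van der Corput's lemma, applied on boundedly many intervals, bounds each dyadic piece of $\int e^{i\lambda\phi}b\,r\,dr$ by
\[
Cs^2(\lambda s^m)^{-2/m}=C\lambda^{-2/m}.
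\]
For all but boundedly many $s$, one of the numbers $s^j|\phi^{(j)}(0)|$, $1\le j\le m$, is much larger than the others, and it is $\gtrsim s^m$. The first derivative test then gives $Cs^2\min(1,(\lambda s^m)^{-1})$. These bounds sum to $O(\lambda^{-2/m})$.

The remaining part of $D$ lies within $s=\min(C\rho,\operatorname{diam}D)$ of $\xi_0$. By minimality, at each of its points $s^j|\nabla^j\Phi|\gtrsim s^m$ for some $1\le j\le m/2$. Rescale by $s$ and use the Taylor polynomial to divide this part into boundedly many semialgebraic sets. On each of them a fixed directional derivative of order $\le m/2$ of the rescaled phase is bounded below. Van der Corput's lemma again gives $Cs^2(\lambda s^m)^{-2/m}$.

In the convex case we argue as in \cite{Su1,Ru}. Let $\xi_0$ minimize $\Phi$ on $D$. On rays into $D$, the derivative $\phi'$ is nonnegative and increasing. With $W(r)=\sum_{j=1}^mr^j|\phi^{(j)}(0)|\gtrsim r^m$, Taylor's formula gives
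\[
r\phi'(r)=r\sup_{[0,r]}|\phi'|\gtrsim W(r),\qquad r^j|\phi^{(j)}(r)|\lesssim W(r),\quad j\ge1.
\]
Integration by parts bounds the piece $r\sim s$ by $Cs^l(1+\lambda s^m)^{-N}$, and we sum over $s$.
\end{proof}

For $l=2$, integrating $I$ in $\lambda$ against a Fej\'er kernel gives, on the smaller ball and uniformly in $c\in\R$,
\begin{equation}\label{sub2}
|\{|\Phi-c|\le\alpha\}|\lesssim\alpha^{2/m}.
\end{equation}

The operator $T$ is bounded on $L^2$, since $\p_X\p_\xi\varphi$ is close to the identity. Its kernel is
\[
K(x,y)=\int e^{i\lambda\Phi_v(X,\xi)}b(X,\xi)\,d\xi,\qquad\Phi_v=\Phi+v\cdot\xi,\quad v=(x-y)/\lambda.
\]
Since $2/(q-2)=(n-m)/m$, interpolation shows that
\begin{equation}\label{thr}
|K|\lesssim A\lambda^{-(n-m)/m}\quad\Longrightarrow\quad\|T\|_{q'\to q}\lesssim A^{1-2/q}\lambda^{-2/q}.
\end{equation}
Lemma \ref{osc} therefore proves Proposition \ref{disp} in the convex or concave case, which includes $m=2$, and for $n\le m+2$. Only $(m,n)=(4,7),(4,8),(6,9)$ remain.

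\subsection{Degenerate points and adjoints}
The most degenerate points of a phase form few clusters.

\begin{lem}\label{clu}
Let $\Phi$ be regular and of type $m\ge4$, and put
\[
\mathcal N=\sum_{j=2}^{m/2}|\nabla^j\Phi|^{1/(m-j)}.
\]
For $0<\rho\lesssim1$, the set $\{\mathcal N\le\rho\}$ is covered by $O(\rho^{-\eps})$ balls of radius $\rho$.
\end{lem}

\begin{proof}
By Taylor approximation the set is covered by $O(\rho^{-\eps})$ connected semialgebraic sets on which $\mathcal N\lesssim\rho$. Suppose that one of them contains $\xi_0$ and a point outside $B(\xi_0,R)$, where $R=C\rho$. Then it contains a path of length $O(R)$ from $\xi_0$ to some $\xi_1\in\p B(\xi_0,R)$. Hence $|\nabla\Phi(\xi_1)-\nabla\Phi(\xi_0)|\lesssim R\rho^{m-2}$. Applying \eqref{herm} to $\Phi-\nabla\Phi(\xi_0)\cdot\xi$ on $[\xi_0,\xi_1]$, we get $C^m\rho^m\lesssim C^{m/2}\rho^m$. This is false for large $C$.
\end{proof}

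We also need the form of $T^*$. Suppose that $\Phi=\Psi(\xi)+E(X,\xi)$, with $E$ small in $C^2$. Then $T^*(e^{i\eta\cdot})(\lambda Y)$ is a constant multiple of
\[
\lambda^d\iint e^{i\lambda(Y\cdot\xi-\varphi(X,\xi)+X\cdot\eta)}\,\overline{b(X,\xi)}\,dX\,d\xi.
\]
For $E=0$ the phase has the nondegenerate critical point $X=Y-\nabla\Psi(\eta)$, $\xi=\eta$, with value $Y\cdot\eta-\Psi(\eta)$. By stationary phase, $T^*$ is thus of the form \eqref{T}, with $\Phi$ replaced by
\begin{equation}\label{adj}
-\Psi+\tilde E,\qquad\|\tilde E\|_{C^k}\lesssim\|E\|_{C^{k+1}},
\end{equation}
and with a slightly larger $\xi$-support. The error has kernel $O(\lambda^{-N}\langle x-y\rangle^{-N})$ for all $N$.

\subsection{Operators of order four}
Here $m=4$ and $d\in\{6,7\}$. We first treat phases for which the level sets of a first derivative are curved.

\begin{lem}\label{weyl}
In \eqref{T}, let $\Phi=\Psi(\xi)+\kappa E(X,\xi)$ with $0<\kappa\le1$ and $\Psi,E$ regular. Assume that $\nabla^2\p_1\Psi=A+\kappa E_1$, where $E_1$ is regular, $|E_1|\le1/4$, and $A$ is a constant matrix with five eigenvalues of modulus $\ge\kappa$. If $E$ is small enough in $C^4$, then $\|T\|_{4/3\to4}^2\lesssim\lambda^{-1}\kappa^{-2}$.
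\end{lem}

\begin{proof}
Let $T_t$ be the operator with kernel $K(x,(t,y'))$, acting on functions of $y'\in\R^{d-1}$. Up to a constant, the kernel of $T_tT_t^*$ is $\int e^{-it\theta}I(\theta)\,d\theta$, where
\begin{gather*}
I(\theta)=\int e^{i\lambda f(\xi)}b(X,\xi+\theta e_1)\overline{b(\tilde X,\xi)}\,d\xi,\\
f(\xi)=\varphi(X,\xi+\theta e_1)-\varphi(\tilde X,\xi),\qquad\tilde X=\tilde x/\lambda.
\end{gather*}
If $|\theta|\le c|X-\tilde X|$ with $c$ small, then $|\nabla f|\sim|X-\tilde X|$ and $I(\theta)=O(\langle x-\tilde x\rangle^{-N})$.

Otherwise $\nabla^2f=\theta(A+\kappa E_2)$, with $E_2$ regular and $|E_2|\le1/2$. Let $V$ be the span of the five eigenvectors. For $u\in V$, the function $f(\xi+u)-f(\xi)$ has gradient $\gtrsim\kappa|\theta||u|$ and higher derivatives $O(\kappa|\theta||u|)$. The Cauchy--Schwarz inequality in the variables transversal to $V$, followed by integration by parts, gives
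\[
|I(\theta)|^2\lesssim\int_{u\in V,\,|u|\lesssim1}\langle\lambda\kappa\theta u\rangle^{-N}du\lesssim\langle\lambda\kappa\theta\rangle^{-5}.
\]

The kernel of $T_tT_t^*$ is therefore $O((\lambda\kappa)^{-1}\langle\kappa(x_1-\tilde x_1)\rangle^{-3/2})$. By Young's inequality in $x_1$, the norm of $T_t:L^2\to L^2_{x_1}L^\infty_{x'}$ is $O(\lambda^{-1/2}\kappa^{-1})$. Integrating in $t$, we get this bound for
\[
T:L^1_{y_1}L^2_{y'}\to L^2_{x_1}L^\infty_{x'}.
\]
By \eqref{adj} the same holds for $T^*$, so it holds for $T:L^2_{y_1}L^1_{y'}\to L^\infty_{x_1}L^2_{x'}$. Complex interpolation at the midpoint proves the lemma.
\end{proof}

We fix small constants in the order $1\gg c_1\gg c\gg c'$, and take $\Phi-\Phi_0$ small in terms of these. Let $H=\nabla_\xi^2\Phi$ and
\[
\varrho(X,\xi)=\lambda^{-1/5}+\inf_{\xi'\in\Omega}\big(|\xi-\xi'|+|H(X,\xi')|^{1/2}\big).
\]
Then $|\varrho(X,\xi)-\varrho(X',\xi')|\le|X-X'|^{1/2}+|\xi-\xi'|$. A Whitney partition of unity writes $T$ as a sum of operators $T_{Q,B}$ with amplitudes adapted to $Q\times B$. Here $Q$ and $B$ are balls of radii $c\rho^2$ and $c\rho$, the number $\rho$ is dyadic, and $\varrho\sim\rho$ on $Q\times B$. For each $\rho$, the balls $Q$ and $B$ are taken from fixed families with bounded overlap. On $Q\times B$ we have $|H|\lesssim\rho$. We claim that
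\begin{equation}\label{piece}
\|T_{Q,B}\|_{q'\to q}\lesssim\rho^{1/4}\lambda^{-2/q}.
\end{equation}

Let us first sum these bounds for fixed $\rho$. Up to rapidly decaying tails, the kernel of $T_{Q,B}$ is supported where $y/\lambda$ is within $O(\rho^2)$ of the value of $\nabla_\xi\varphi$ at the center of $Q\times B$. The tails are negligible because $\lambda\rho^3\gtrsim\lambda^{2/5}$. For fixed $B$ these sets have bounded overlap, so $T_B=\sum_QT_{Q,B}$ also satisfies \eqref{piece}. By Lemma \ref{clu}, only $O(\rho^{-\eps})$ balls $B$ occur over a given $X$. Let $f_B$ be a smooth Fourier projection of $f$ to the double of $B$. Interpolation between $L^1$ and $L^2$ gives $(\sum_B\|f_B\|_{q'}^q)^{1/q}\lesssim\|f\|_{q'}$. Hence
\[
\Big\|\sum_BT_Bf\Big\|_q\lesssim\rho^{-\eps}\Big(\sum_B\|T_Bf_B\|_q^q\Big)^{1/q}\lesssim\rho^{1/4-\eps}\lambda^{-2/q}\|f\|_{q'}.
\]
This is summable in $\rho$, so it suffices to prove \eqref{piece}.

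Let $(X_0,\xi_0)$ be the center of $Q\times B$. Rescale $\xi-\xi_0$ by $\rho$ and $X-X_0$ by $\rho^2$, and make a linear change in $X$ so that the mixed Hessian at the center becomes the identity. Up to modulations and translations, $T_{Q,B}$ becomes an operator \eqref{T} with parameter $\lambda\rho^3$ and with $\Phi$ replaced by $\Psi+\rho E$. Here $\Psi(\xi)=\rho^{-3}\Phi(X_0,\xi_0+\rho\xi)$, less its affine part, is regular. The function $E$, which we cut off for large $X$, is as small as we wish.

In particular $T_{Q,B}$ is bounded on $L^2$. Its kernel is $O(\rho^d)$, so \eqref{thr} gives \eqref{piece} if $\rho\sim\lambda^{-1/5}$. For larger $\rho$ we have $|H|\gtrsim\rho^2$ on $Q\times B$, and there are two cases.

\emph{Case 1: for some unit vector $\omega$, the matrix $\nabla_\xi^2\p_\omega\Phi(X_0,\xi_0)$ has five eigenvalues of modulus $\ge c_1\rho$.} Lemma \ref{weyl} applies to the rescaled operator with $\kappa=c_1\rho$. Scaling back,
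\[
\|T_{Q,B}\|_{4/3\to4}^2\lesssim\rho^d(\lambda\rho^3)^{-1}\rho^{-2}=\rho^{d-5}\lambda^{-1}.
\]
Since $q\in\{4,14/3\}$, interpolation with the kernel bound $O(\rho^d)$ gives \eqref{piece}.

\emph{Case 2: there is no such $\omega$.} We fix $X\in Q$ and estimate the kernel. Put
\[
\tau=\rho+|\nabla_\xi^3\Phi(X_0,\xi_0)|,\qquad r=c'\rho^2/\tau,
\]
and partition $B$ smoothly into cubes of side $r$. At the center of one cube choose a unit eigenvector $e_1$ of $H$ whose eigenvalue has modulus $\sigma=|H|\gtrsim\rho^2$. Then $|\p_1^2\Phi|\sim\sigma$ on a fixed large dilate of the cube. By the case assumption there is a subspace $V\subset e_1^\perp$ of dimension $d-5$ such that, on this dilate and for unit vectors $\omega\in V$,
\begin{equation}\label{flat}
|\nabla\p_1\p_\omega\Phi|\lesssim c_1\rho,\qquad|\p_1\p_\omega\Phi|\lesssim c_1\rho r.
\end{equation}
The second bound follows from the first, since $\p_1\p_\omega\Phi$ vanishes at the center. We show that the cube contributes at most a constant times
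\begin{equation}\label{cube}
r^d(\lambda\sigma r^2)^{-1/2}(\lambda r^4)^{-(d-5)/4}.
\end{equation}

Consider a slice parallel to $\R e_1\oplus V$. If $|\p_1\Phi_v|\gg\sigma r$ on it, integration by parts in $\xi_1$ suffices, because $\sigma r^2\gtrsim r^4$. Otherwise $\p_1\Phi_v$ vanishes at a point $\xi^*$ of the slice within $O(r)$ of the cube. Stationary phase in $\xi_1$ gives the factor $r(\lambda\sigma r^2)^{-1/2}$, an amplitude on $V$ that is regular at scale $r$, and the critical value as the new phase. To examine the latter, put
\[
F(y_1,y')=r^{-4}\Phi_v(\xi^*+\sigma^{-1/2}r^2y_1e_1+ry'),\qquad y'\in V.
\]
By \eqref{flat} and the bounds $\tau r/\sigma+r/\sqrt\sigma\lesssim c'$ and $\rho\lesssim\sqrt\sigma$, we have $\p_{y_1}F=\pm y_1+O(c_1)$ in $C^6$ for bounded $y$. The critical value of $F$ in $y_1$ thus differs from $F(0,y')$ by $O(c_1)$ in $C^5$. The function $F(0,y')$ is of type $4$ with uniform constants, and hence so is the critical value. As $d-5\le2$, Lemma \ref{osc} with parameter $\lambda r^4$ proves \eqref{cube}.

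Next, $\int_B|H|^{-1/2}d\xi\lesssim\rho^d(\rho\tau)^{-1/2}$. For $\tau\lesssim\rho$ this follows from $|H|\gtrsim\rho^2$. For $\tau\gg\rho$ it holds because some entry of $H$ has a partial derivative $\gtrsim\tau$ throughout $B$. Summing \eqref{cube} and using $\tau\lesssim1$, we bound the kernel of $T_{Q,B}$ by
\[
C\lambda^{-(d-3)/4}r^{4-d}\rho^d(\rho\tau)^{-1/2}\lesssim\rho^{15/2-d}\lambda^{-(d-3)/4}\lesssim\rho^{1/2}\lambda^{-(n-4)/4}.
\]
Now \eqref{thr} gives \eqref{piece}. This proves Proposition \ref{disp} for $m=4$.

\subsection{Operators of order six}
Here $m=6$, $d=8$ and $q=6$. We write $F\in AL^\infty+BL^3$ if $F=F'+F''$ with $\|F'\|_\infty\lesssim A$ and $\|F''\|_3\lesssim B$.

\begin{lem}\label{six}
Let $\Phi$ be regular and of type $6$ on $\Omega\subset\R^8$, and let $b$ be regular and supported in a fixed smaller ball. Then
\[
\mathcal K(x)=\int e^{i(x\cdot\xi+\lambda\Phi(\xi))}b(\xi)\,d\xi\in\lambda^{-1/2}L^\infty+\lambda^{-1/3}L^3.
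\]
\end{lem}

This implies the last case of Proposition \ref{disp}. Apply the lemma for fixed $X$ to $T$ and, by \eqref{adj}, to $T^*$. With $A=C\lambda^{-1/2}$, the kernel $|K|1_{\{|K|>A\}}$ has $L^3$ norm $O(\lambda^{-1/3})$ in each variable separately. By Young's inequality it maps $L^{6/5}$ to $L^6$ with this norm.

Let $\|f\|_{6/5}=\|g\|_{6/5}=1$, and split $f=\sum f_k$, $g=\sum g_l$ according to $|f|\sim2^k$, $|g|\sim2^l$. We have $\|f_k\|_1\lesssim2^{-k/5}\alpha_k$ and $\|f_k\|_2\lesssim2^{2k/5}\alpha_k^{1/2}$ with $\sum\alpha_k=1$, and similarly for $g$. Use the $L^2$ bound for $k+l<j$, and the size of $K$ for $k+l\ge j$. This gives
\[
|(Tf,g)|\lesssim2^{2j/5}+A2^{-j/5}+\lambda^{-1/3}.
\]
The choice $2^{3j/5}\sim A$ yields $\|T\|_{6/5\to6}\lesssim\lambda^{-1/3}$, as required.

We shall reduce Lemma \ref{six} to the model integral
\[
J(x)=\int_{\R\times\R^7}e^{i(x_1(\eta+g(\xi))+x'\cdot\xi+\Lambda\Psi(\eta,\xi))}b\,d\eta\,d\xi,\qquad\Lambda\ge1,
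\]
where
\[
\Psi=f_0(\xi)+f_1(\xi)\eta+\eta^3u(\eta,\xi),\qquad|\p_\eta^2\Psi|\sim|\eta|.
\]
The functions $g,u,b$ are regular, and $b$ has bounded support. Each derivative of $\Psi$ of order $\ge14$ is bounded, but $f_0$ and $f_1$ may be large.

\begin{lem}\label{model}
\emph{(a)} If $g$ is sufficiently close in $C^2$ to $\frac12\sum\kappa_j\xi_j^2$, where five of the $|\kappa_j|$ are $\ge c_1$, then $J\in\Lambda^{-1/2}L^\infty+\Lambda^{-1/3}L^3$.

\emph{(b)} If on each plane parallel to the $(\xi_1,\xi_2)$-plane there is a bounded function $\eta_0$ such that $f_0+f_1\eta_0$ is of type $6$, then $|J(0)|\lesssim\Lambda^{-1/2}$.
\end{lem}

\begin{proof}
Decompose $J$ into dyadic pieces $J_\nu$ with $\pm\eta\sim\nu$, where $\Lambda^{-1/3}\le\nu\lesssim1$. The innermost piece has $|\eta|\lesssim\nu=\Lambda^{-1/3}$. Put $w=(\Lambda\nu)^{-1/2}$. Then
\[
(\Lambda\nu^2)^{-1}\le w\le\nu,\qquad\sum_\nu w\lesssim\Lambda^{-1/3},\qquad\sum_\nu w\nu^\alpha\lesssim\Lambda^{-1/2}\quad(\alpha>1/2).
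\]

(a) Stationary phase in $\eta/\nu$ gives $J_\nu(x)=\int e^{i(x_1g+x'\cdot\xi+\Lambda f_0)}\mathcal M\,d\xi$, where
\[
\mathcal M(x_1,\xi)=w\,e^{i\Lambda\nu^3k(s,\xi)}a(s,\xi),\qquad s=\nu^{-2}(x_1/\Lambda+f_1(\xi)).
\]
Here $k$ and $a$ are regular in $(s,\xi)$, $k$ is real, and $|a|\lesssim\langle s\rangle^{-1}$. For the innermost piece we take $k=0$. Let $R=\nu^{3/5}$, let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$, and put
\[
\zeta(\xi)=\chi\Big(\nu^{-4}\sum_{j=1}^{13}R^{2j}|\nabla^jf_1|^2\Big).
\]
On $\supp\zeta$ we have $|\nabla^jf_1|\lesssim\nu^2R^{-j}$ for all $j\ge1$, so $\zeta$ is regular at scale $R$. On $\supp(1-\zeta)$ we have $|\p_\omega^jf_1|\gtrsim\nu^2R^{-j}$ for some $j\le13$ and some $\omega$ from a fixed finite set. By \eqref{sub}, the part of this set where $|s|\le2^l$ has measure $O(\nu^{-\eps}2^lR)$. Hence $\int|\mathcal M||1-\zeta|\,d\xi\lesssim w\nu^{3/5-\eps}$, which is acceptable. It remains to study
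\[
J_\nu^\flat(x)=\int G_x(\xi)\,d\xi,\qquad G_x=e^{i(x_1g+x'\cdot\xi+\Lambda f_0)}\mathcal M(x_1,\xi)\zeta.
\]

Since the graph of $g$ has five nonvanishing principal curvatures, the restriction theorem of Tomas, Stein and Greenleaf \cite{Gr} gives
\[
\Big\|\int F(x)e^{i(x_1g+x'\cdot\xi)}dx\Big\|_{L^2_\xi}\lesssim\|F\|_{14/9}
\]
on bounded sets of $\xi$. We have $|\mathcal M|\lesssim w$ and $|\p_{x_1}\mathcal M|\lesssim w\nu$. Writing $\mathcal M$ as the integral of its $x_1$-derivative, we get
\begin{equation}\label{near}
\Big\|\int F(x)G_x\,dx\Big\|_2\lesssim w\|F\|_{14/9}
\end{equation}
whenever $F$ is supported in a slab on which $x_1$ varies by $1/\nu$.

If $t=x_1-y_1$ satisfies $|t|\ge1/\nu$, the term $f_0$ cancels in $(G_x,G_y)$, and
\[
(G_x,G_y)=w^2\int e^{it(g+z\cdot\xi+\nu\tilde k)}\tilde a\,d\xi,\qquad z=(x'-y')/t.
\]
Here $\tilde k$ is an average of $\p_sk$, and both $\tilde k$ and $\tilde a$ are regular at scale $R$ on $\supp\zeta$. The set $\{|\nabla g+z|\lesssim\nu^{1/4}\}$ has measure $O(\nu^{5/4})$. Outside it, since $\nu/R\ll\nu^{1/4}$ for small $\nu$, each integration by parts gains $(|t|\nu^{1/4}R)^{-1}\le\nu^{3/20}$. Thus
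\begin{equation}\label{far}
|(G_x,G_y)|\lesssim w^2\nu^{5/4},\qquad|x_1-y_1|\ge1/\nu.
\end{equation}

Let $Z$ be a bounded measurable subset of $\{|J_\nu^\flat|>A\}$, and let $F$ be $1_Z$ times the conjugate phase of $J_\nu^\flat$. Divide $\R^8$ into slabs of width $1/\nu$. Use \eqref{near} for equal or adjacent slabs and \eqref{far} for the other pairs. This gives
\[
A^2|Z|^2\lesssim\Big\|\int F(x)G_x\,dx\Big\|_2^2\lesssim w^2|Z|^{9/7}+w^2\nu^{5/4}|Z|^2.
\]
For $A\ge Cw\nu^{5/8}$ we conclude that $|Z|\lesssim(w/A)^{14/5}$. As $|J_\nu^\flat|\lesssim w$ and $14/5<3$, it follows that $J_\nu^\flat\in w\nu^{5/8}L^\infty+wL^3$. Summing over $\nu$ proves (a).

(b) Freeze $\xi_3,\dots,\xi_7$. On each of $O(\nu^{-\eps})$ cubes, approximate $\Psi$ within $\nu^2/10$ in $C^2$ by a polynomial $\Pi$. Where $|\nabla_\xi\Pi|\ge\nu^2$, the first derivative test in $\xi_1$ or $\xi_2$ gives the contribution $O(\nu(\Lambda\nu^2)^{-1})=O(w\nu)$.

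Divide the rest into semialgebraic sets $Z_l$, $l\ge0$, with $|\p_\eta\Pi|\sim2^l\nu^2$ for $l\ge1$ and $|\p_\eta\Pi|\lesssim\nu^2$ for $l=0$. The $\eta$-integral over $Z_l$ is $O(2^{-l}w)$, by the first or second derivative test, or trivially for the innermost piece when $l=0$. On each component of $Z_l$, the function $\Psi$ is constant up to $O(2^l\nu^2)$. Also $|f_1|\lesssim2^l\nu^2$ there, so
\[
f_0+f_1\eta_0=\Psi+O(2^l\nu^2).
\]
By \eqref{sub2}, the projection of $Z_l$ to the $\xi$-plane has area $O((2^l\nu^2)^{1/3})$. Summing over $l$ and the cubes gives $|J_\nu(0)|\lesssim w\nu^{2/3-\eps}$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{six}]
For $|x|\gg\lambda$ we have $\mathcal K=O(\lambda^{-N})$, so we may assume that $v=x/\lambda$ is bounded. The function $\mathcal N=|\nabla^2\Phi|^{1/4}+|\nabla^3\Phi|^{1/3}$ changes by a bounded factor on balls of radius $c\,\mathcal N^3$. Take a Whitney partition of $\{\mathcal N>0\}$ into balls $B$ of radius $c\rho^3$, with $\rho$ dyadic and $\mathcal N\sim\rho$ on $B$. By Lemma \ref{clu}, the set $\{\mathcal N=0\}$ is null, and the balls of level $\rho$ have total volume $O(\rho^{8-\eps})$.

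Fix $c_2$ with $c\ll c_2\ll1$. If $|\nabla^2\Phi|\ge c_2\rho^6$ at the center of $B$, the second derivative test bounds its contribution by $C|B|\rho^{-3}(\lambda\rho^6)^{-1/2}$. These terms sum to $O(\rho^{2-\eps}\lambda^{-1/2})$.

Near each of the other balls, $|\p_1^3\Phi|\sim\rho^3$ and $|\p_1^2\Phi|\lesssim\rho^6$ for a direction $e_1$ from a fixed finite set. By Lemma \ref{clu} and \eqref{sub}, their total volume is $O(\rho^{10-\eps})$, so there are $O(\rho^{-14-\eps})$ of them. For such a ball, the equation $\p_1^2\Phi=0$ defines a graph $\xi_1=g(\xi')$ over the projection of $2B$, with $|\nabla^jg|\lesssim\rho^{3-3j}$ for $j\ge1$. With $\eta=\xi_1-g(\xi')$,
\[
\Phi=f_0(\xi')+f_1(\xi')\eta+\rho^3\eta^3u,\qquad|\p_\eta^2\Phi|\sim\rho^3|\eta|,
\]
where $u$ is regular at scale $\rho^3$. Choose $c'\ll c_1\ll1$ and put
\[
r=c'\rho^5,\qquad\ell=r^2/\rho,\qquad\Lambda=\lambda r^6=\lambda\rho^3\ell^3.
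\]
By the second derivative test, the regions $|\eta|\ge\ell$ contribute in total
\[
O\big(\rho^{-14-\eps}\rho^{21}(\lambda\rho^3\ell)^{-1/2}\big)=O(\rho^{1-\eps}\lambda^{-1/2}).
\]

For $|\eta|\lesssim\ell$, partition the $\xi'$-space into cubes of side $r$. Let $k_j$ be the eigenvalues of $\nabla^2g$ at the center of a cube. Subdivide the cube along the eigenvectors into boxes with sides $r_j=\min(r,(\ell/|k_j|)^{1/2})$. Each resulting piece $\mathcal K_\theta$ of $\mathcal K$ has Fourier support in a parallelepiped $\theta$ of volume $\sim\ell\prod r_j$. The doubles of these parallelepipeds have bounded overlap, and
\begin{equation}\label{vol}
\sum_\theta|\theta|\lesssim\rho^{-14-\eps}\rho^{21}\ell\lesssim\rho^{16-\eps}.
\end{equation}
If $\Lambda<1$ we use $|\mathcal K_\theta|\lesssim|\theta|\Lambda^{-1/2}$. Otherwise rescale $\eta$ and $g$ by $\ell$, the box by its sides, and $\Phi$ by $r^6$. After a linear change of $x$ that removes the affine part of $g$, we obtain $|\theta|$ times a model integral $J$, up to a modulation. Indeed, the derivatives of order $j$ of the rescaled $\Phi_v$ are $O(r^{j-6}\rho^{3-3j})$, which is bounded for $j\ge14$. Moreover, as $r^3\rho^{-6}/\ell=c'$, the new $g$ is
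\[
\tfrac12\sum\kappa_j\xi_j^2+O(c')\quad\text{in every }C^k,\qquad\kappa_j=k_jr_j^2/\ell\in[-1,1].
\]

Suppose that fewer than five $|\kappa_j|$ are $\ge c_1$. We may assume that $|\kappa_1|,|\kappa_2|<c_1$, so that $r_1=r_2=r$. For the given $x$, replace $\Phi$ by $\Phi_v$; the integral to be bounded is then $J(0)$. On each plane parallel to the $(\xi_1,\xi_2)$-plane choose $\eta_0$, of size $O(c_1)$ in $C^7$, such that $\eta_0+g$ is constant. Then $\eta=\eta_0(\xi)$ is an affine plane in the original variables, parametrized at scale $r$. Hence $\Psi(\eta_0(\xi),\xi)$ is of type $6$ with uniform constants. So is $f_0+f_1\eta_0$, which differs from it by the small term $\eta_0^3u$. Lemma \ref{model}(b) gives $|\mathcal K_\theta(x)|\lesssim|\theta|\Lambda^{-1/2}$.

In the remaining case Lemma \ref{model}(a) gives
\[
\mathcal K_\theta\in|\theta|\Lambda^{-1/2}L^\infty+|\theta|^{2/3}\Lambda^{-1/3}L^3.
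\]
Convolve both parts with a function $\psi_\theta$, bounded in $L^1$, whose Fourier transform equals $1$ on $\theta$ and is supported in $2\theta$. This preserves their sum and their bounds. Interpolation between $L^2$ and $L^\infty$ shows that
\[
\Big\|\sum F_\theta*\psi_\theta\Big\|_3\lesssim\Big(\sum\|F_\theta\|_3^{3/2}\Big)^{2/3}.
\]
By \eqref{vol} and $\Lambda\sim\lambda\rho^{30}$, the total contribution of level $\rho$ belongs to
\[
\rho^{1-\eps}\lambda^{-1/2}L^\infty+\rho^{2/3-\eps}\lambda^{-1/3}L^3.
\]
Summing over $\rho$ proves the lemma.
\end{proof}

Proposition \ref{disp}, and with it Theorem \ref{thm1}, is now proved in all cases.

\section{Failure of the resolvent estimate. Proof of Theorem \ref{thm2}}\label{sec3}

For $\xi=(\xi',\xi_n)\in\R^{n-1}\times\R$ let
\[
p_0(\xi)=\xi_n^m+\tfrac12(|\xi'|^2-\xi_n^2)^{m/2}.
\]
This polynomial is positive for $\xi\ne0$, since $p_0\ge\xi_n^m/2$ and $p_0(\xi',0)=|\xi'|^m/2$. Its cosphere has contact of order $m/2$ with the hyperplane $\xi_n=1$ along the whole sphere $|\xi'|=1$.

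Gluing $p_0$ to the $m$-th power of a Riemannian norm, we obtain a positive polynomial symbol on $M$ that equals $p_0$ over a coordinate neighborhood $U$ of $0$. Take any differential operator with this principal symbol, symmetrize it, and add a large constant. This gives an admissible $P$ for which $P-p_0(D)$ has order at most $m-1$ in $U$.

Let $\chi\in C_0^\infty(U)$ equal $1$ near $0$, and put
\begin{gather*}
S=\{\xi'\in\R^{n-1}:\big||\xi'|-\lambda\big|\le\lambda^{1-2/m}\},\\
u(x)=\chi(x)e^{i\lambda x_n}\int_Se^{ix'\cdot\xi'}d\xi'.
\end{gather*}
Then $|S|\sim\lambda^{n-1-2/m}$, and $|p_0(\xi',\lambda)-\lambda^m|\lesssim\lambda^{m-1}$ on $S$. Let $\zeta=(\lambda+i\delta)^m=\lambda^m+O(\lambda^{m-1})$. As $[P,\chi]$ has order $m-1$, Plancherel's theorem in $x'$ gives
\[
\|(P-\zeta)u\|_2\lesssim\lambda^{m-1}|S|^{1/2}.
\]
On the other hand, $|u|\gtrsim|S|$ for $|x'|\le c/\lambda$ and $|x_n|\le c$. With $q=2n/(n-m)$ we thus have
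\[
\|u\|_q\gtrsim|S|\lambda^{-(n-1)/q}.
\]

The resolvent $R=(P-\zeta)^{-1}$ satisfies $RR^*=(R-R^*)/(2i\operatorname{Im}\zeta)$, and therefore
\[
\|R\|_{2\to q}^2=\|RR^*\|_{q'\to q}\le\|R\|_{q'\to q}/|\operatorname{Im}\zeta|.
\]
Since $|\operatorname{Im}\zeta|\sim\delta\lambda^{m-1}$ for large $\lambda$, we conclude that
\[
\|R\|_{q'\to q}\ge|\operatorname{Im}\zeta|\,\frac{\|u\|_q^2}{\|(P-\zeta)u\|_2^2}\gtrsim\lambda^{1-m}|S|\lambda^{-2(n-1)/q}\sim\lambda^{1-\frac2m-\frac mn}.
\]
This proves Theorem \ref{thm2}.

\end{document}
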